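\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\def\ze{\mathbb{Z}}
\def\LL{\mathbb{L}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\Var{{\rm Var}}
\def\Re{{\rm Re}\,}

\begin{document}
\begin{center}
{\Large\bf Stable Superconductivity and Nambu-Goldstone Modes\\ \medskip
for Fermions on a Deformable Lattice}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent
{\bf Abstract:}\\
We consider fermions on $\ze^d$, $d\ge3$, with an arbitrary finite-range Hamiltonian that conserves the particle number, together with a BCS attraction of large but finite range. The fermions are weakly coupled to static classical deformations, which modulate the Josephson couplings and relax so as to minimize the free energy. This coupling decays exponentially. We prove off-diagonal long-range order whenever mean-field theory predicts superconductivity. At zero temperature there is also a Nambu-Goldstone excitation of energy $O(1/R)$ on every length scale $R$. We assume no reflection positivity, no sign condition, and nothing about the filling or the pairing symmetry. The superconducting phase is therefore stable under all small number-conserving perturbations of given range. A variant with power-law two-body couplings also covers $d=2$. The rigid lattice is not covered.

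\tableofcontents

\section{Introduction}

Our purpose is to prove that superconductivity is a stable phase. Once present, it should survive every small change of the Hamiltonian that respects the U(1) symmetry.

Koma \cite{Koma} proved superconducting long-range order and a Nambu-Goldstone mode for a short-range version of the Bardeen-Cooper-Schrieffer (BCS) model \cite{BCS}. His proof uses reflection positivity \cite{FSS,DLS,KLS}, and it needs half filling, flux $\pi$ and strong coupling. Recently, Mishra and Senthilkumar \cite{MS} proved superconducting order for the half-filled attractive Hubbard model at strong coupling, also with slightly non-uniform hopping. They replace reflection positivity of the Hubbard model by a positive path representation and a real-stability property (see also \cite{RMZT}). All these structures can be destroyed by an arbitrarily small perturbation. Stability is known for broken discrete symmetries, even without a gap \cite{YL}. There are also methods for classical continuous spins that avoid reflection positivity \cite{Balaban,GS}. We know of no theorem in which a broken continuous symmetry of a short-range quantum system survives all small symmetric perturbations.

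We prove such a theorem for fermions on a lattice that can deform. The deformations are static classical variables chosen to minimize the energy, as in the Peierls problem \cite{KL}. Their role is as follows. If an observable coupled to a deformation had a large susceptibility, the lattice would lower its energy by moving. This is the mechanism of Larkin and Pikin \cite{LP}. Hence, at a minimizer, all these susceptibilities are bounded at every wavelength, whatever the fermion Hamiltonian is. This bound is our substitute for Gaussian domination. It concerns only gauge-invariant local observables, and the main work is to derive long-range order from it. It gives a Peierls estimate for vortex loops, and then a bound on the fluctuations of the phase with the vortices removed.

Several tools are borrowed. Local measurements along random axes, exponential tilts of the state, and the control of angles by invariant local observables all appear in \cite{MS}. The separation of spin waves from vortices goes back to \cite{FS,KK}. Israel \cite{Israel} used a variational principle on interactions to produce phase transitions, with long-range interactions. Our treatment of the Nambu-Goldstone mode follows the line of \cite{LPW,Koma}.

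\section{Model and main results}

Each site $x\in\ze^d$ carries $\nu_0$ fermion modes, so a site may stand for a whole unit cell. The pair operator $\Gamma_x$ is a linear combination of products of two annihilation operators at $x$, with $\|\Gamma_x\|\le1$. The electronic Hamiltonian is
\begin{equation}
H_{\rm el}=\sum_Yh_Y,\qquad \sup_x\sum_{Y\ni x}\|h_Y\|\le J .
\end{equation}
Here $h_Y$ is hermitian, is supported in $Y$, conserves the particle number, and vanishes if ${\rm diam}\,Y>\varrho$. Nothing else is assumed. We call the supremum the local norm.

We divide $\ze^d$ into blocks $B_r=\ell r+\{0,\ldots,\ell-1\}^d$ of $N=\ell^d$ sites. The system occupies the union $\Lambda$ of the blocks with $r\in\LL:=\{-L+1,\ldots,L\}^d$, with free boundary conditions. The BCS attraction is
\begin{equation}
H_{\rm BCS}=-gN\sum_{r\in\LL}\phi_r^\dagger\phi_r,\qquad \phi_r:=\frac1N\sum_{x\in B_r}\Gamma_x,\qquad g>0 .
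\end{equation}
We write $E_\beta(H):=-\beta^{-1}\log{\rm Tr}\,e^{-\beta H}$, and $E_\infty(H)$ for the lowest eigenvalue. Let $H_r:=\sum_{Y\subset B_r}h_Y$. Our hypothesis is that the attraction produces a condensation energy in each isolated block:
\begin{equation}
\label{MF}
E_\beta(H_r)-E_\beta(H_r-gN\phi_r^\dagger\phi_r)\ge4gm^2N\qquad\mbox{for all }r,
\end{equation}
with some $m>0$. Necessarily $m\le1/2$.

The deformations couple to the phases of the blocks. We define these phases by a measurement. At each site choose an independent uniform angle $\varphi$ and measure $e^{-i\varphi}\Gamma_x+e^{i\varphi}\Gamma_x^\dagger$. If the outcome is $s$, put $z_x:=se^{i\varphi}$. Let $\zeta_r:=N^{-1}\sum_{x\in B_r}z_x$, so that $|\zeta_r|\le2$. Then draw the angles $\theta_r$ independently, with density
\begin{equation}
k(\zeta_r,\theta)=\chi(\zeta_r)\,\rho(\theta-\arg\zeta_r)+1-\chi(\zeta_r)
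\end{equation}
with respect to $d\theta/2\pi$, where
$$
\chi(\zeta)=\min\{1,|\zeta|/m\},\qquad \rho(\theta)=\frac{2\pi}{\sigma}\Bigl(1-\frac{|\theta|}{\sigma}\Bigr)_+\quad\mbox{for }|\theta|\le\pi .
$$
The width $\sigma=\sigma(d,m)\le\pi/13$ is fixed in Sec.~\ref{Sec:LRO}. If $|\zeta_r|\ge m$, then $\theta_r$ is within $\sigma$ of $\arg\zeta_r$. Let $K=K(d,m)\ge1$ bound both $k$ and its Lipschitz constant in $\zeta$.

For a function $F$ of the outcomes, $\widehat F$ denotes the operator whose expectation in any state is the mean of $F$. For example, $\widehat{z_x}=\Gamma_x$ and $\widehat{\zeta_r}=\phi_r$. The measurement is gauge covariant. Thus $T_r:=\widehat{e^{i\theta_r}}$ removes one pair from $B_r$. A function of the angles is called {\it neutral} if it is invariant under their simultaneous rotation. In that case $\widehat F$ conserves the particle number.

A deformation is a family $u=(u_X)$, indexed by the connected sets $X\subset\LL$ with $|X|\ge2$. Each $u_X$ is a real neutral function in $L^2(\prod_{r\in X}d\theta_r/2\pi)$. Its Fourier coefficients are harmonic coordinates, and the simplest one multiplies the Josephson term $T_r^\dagger T_{r'}$. The Hamiltonian and the total free energy are
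\begin{eqnarray}
H(u)&:=&H_{\rm el}+H_{\rm BCS}+\sum_X\widehat{u_X},\\
\mathcal{E}(u)&:=&E_\beta(H(u))+\sum_X\frac{\|u_X\|_2^2}{2\lambda_X},\qquad\lambda_X:=\lambda e^{-a|X|}.
\end{eqnarray}
The functional $\mathcal{E}$ is coercive and weakly lower semicontinuous, so it has a minimizer. An {\it equilibrium} is a minimizer $u$ together with the Gibbs state $\omega$ of $H(u)$, or with any ground state if $\beta=\infty$. We choose $a_0=a_0(d,m)$ so that $\sum_{X\ni r}(4K^2e^{-a_0})^{|X|}\le1$.

\begin{theorem}
\label{thm:LRO}
Let $d\ge3$. Fix $J,\varrho,g,m,\beta_0>0$ and $a\ge a_0$. There is a constant $\lambda_0$ with the following property. Suppose that $\beta_0\le\beta\le\infty$, that (\ref{MF}) holds, and that
$$
\lambda_0\le\lambda\le gm^2\ell^d/4 .
$$
Then, for every $L$ and every equilibrium, there are real numbers $c_r$ such that
\begin{equation}
\label{LRO}
\Re\bigl[e^{i(c_r-c_{r'})}\,\omega(\phi_r^\dagger\phi_{r'})\bigr]\ge m^2/4\qquad\mbox{for all }r,r'\in\LL .
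\end{equation}
Moreover, $\sum_{X\ni r}2^{|X|}\|\widehat{u_X}\|\le\lambda$ for every $r$.
\end{theorem}

By (\ref{LRO}), the matrix $\gamma_{xy}:=\omega(\Gamma_x^\dagger\Gamma_y)$ has an eigenvalue of at least $m^2|\Lambda|/4$. This is off-diagonal long-range order in the sense of Yang \cite{Yang}. With $\lambda=\lambda_0$, the deformation changes the Hamiltonian by only $O(\ell^{-d})$ per site.

The hypothesis (\ref{MF}) follows from the usual mean-field criterion. For a translation-invariant $H_{\rm el}$, let $f_\beta(\omega')$ be the free energy per site of a translation-invariant even state $\omega'$.

\begin{coro}
\label{coro:stable}
Let $H_{\rm el}$ be translation invariant, and suppose that some $\omega'$ satisfies
\begin{equation}
\label{BCScrit}
f_\beta(\omega')-g|\omega'(\Gamma_0)|^2\le\min f_\beta-8gm^2 .
\end{equation}
Then, for all large $\ell$, the hypothesis (\ref{MF}) holds for $H_{\rm el}+H'$ at all temperatures within $gm^2/(4\nu_0)$ of $1/\beta$. Here $H'$ is any number-conserving interaction of range $\varrho$ and local norm at most $gm^2$. Theorem~\ref{thm:LRO} thus applies to all these Hamiltonians with the same constants.
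\end{coro}

The perturbation $H'$ may contain a chemical potential, disorder, repulsion, spin-orbit coupling, or terms that break time reversal. In each of the following cases, (\ref{BCScrit}) holds with some $m>0$.
\begin{itemize}
\item Free electrons with a regular Fermi surface, at any $g>0$ and low temperature. The form factor of $\Gamma_x$ may be $s$-wave, $d$-wave or any other that does not vanish identically on the Fermi surface. Indeed, the BCS trial state \cite{BCS} with gap $\delta$ costs $O(\delta^2|\log\delta|)$ and gains an energy of order $g\delta^2\log^2\delta$.
\item Any $H_{\rm el}$ that has a symmetry-breaking equilibrium state, at any $g>0$. By \cite{KT}, this includes the models of \cite{Koma} and \cite{MS} in their ordered phases.
\item Any $H_{\rm el}$ at all, such as the doped repulsive Hubbard model, once $g$ exceeds its mean-field threshold.
\end{itemize}

Now let $\beta=\infty$. For each $L$ choose a minimizer and the normalized projection onto its ground states. Along a subsequence, these states, the operators $\widehat{u_X}$ and the numbers $e^{ic_r}$ converge. By the last bound in Theorem~\ref{thm:LRO}, the limiting interaction defines a dynamics, which is the limit of the finite-volume dynamics \cite[Sec.~6.2.1]{BR}.

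\begin{theorem}
\label{thm:NG}
Assume the hypotheses of Theorem~\ref{thm:LRO} with $\beta=\infty$. The infinite system has a ground state $\omega_0$ with $\Re\omega_0(e^{-ic_r}\phi_r)\ge m^2/8$ for all $r$. There is a constant $v_0$ such that, for every integer $R\ge1$, some quasi-local operator creates from $\omega_0$ a nonzero vector with energy spectrum in $(0,v_0/R]$. This operator is a time average of an operator that transfers a pair between two cubes of side $R\ell$.
\end{theorem}

At zero temperature, one can trade the exponential decay for a simpler model that has no block structure and no $H_{\rm BCS}$. Let $u=(u_{xy})$ be a hermitian matrix, and put
\begin{equation}
\label{twobody}
H(u)=H_{\rm el}+H'+\sum_{x,y}u_{xy}\Gamma_x^\dagger\Gamma_y,\qquad
\mathcal{E}(u)=E_\infty(H(u))+\sum_{x,y}\frac{|u_{xy}|^2}{2\lambda_{xy}},
\end{equation}
with $\lambda_{xy}=\varepsilon\ell^{-d}(1+|x-y|/\ell)^{-s}$.

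\begin{theorem}
\label{thm:2body}
Let $d\ge2$, $d<s<3d$ and $0<\varepsilon\le1$. Suppose that $H_{\rm el}$ is translation invariant and has a translation-invariant ground state $\omega'$ with $|\omega'(\Gamma_0)|=\mu>0$. There is $c=c(d,s)>0$ such that the following holds for all large $\ell$. Let $H'$ be any number-conserving interaction of range $\varrho$ and local norm at most $c\varepsilon\mu^4$. Then every equilibrium of (\ref{twobody}), on any cube $\Lambda$ of side $2^n\ell$, satisfies $\|\gamma\|\ge c\mu^4|\Lambda|$.
\end{theorem}

\noindent
{\it Remark:} We do not prove stability for the rigid lattice $u=0$. Under our hypotheses alone, (\ref{LRO}) can fail there, since $H_{\rm el}$ may decouple the blocks. In that extreme case the coherence is supplied entirely by the deformation. The phases $c_r$ need not be constant, as is natural when $H_{\rm el}$ may contain magnetic fields. At positive temperature, $u$ minimizes the free energy and is not sampled thermally. However, $H(u)$ is then an ordinary short-range fermion Hamiltonian, and $\omega$ is its exact Gibbs state.

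\section{Local order parameters and commutators}

Until Sec.~\ref{Sec:NG} we assume the hypotheses of Theorem~\ref{thm:LRO}, fix an equilibrium, and write $H=H(u)$. Constants $C$ depend only on $d,J,\varrho,g,m,\beta_0,a$. Constants $C_t$ depend also on $t$, and constants $C_d$ only on $d$. The symbol $o(1)$ refers to $\lambda\to\infty$, uniformly in $\ell,L,\beta$, the Hamiltonian and the equilibrium. Since $\lambda/N\le C$, we have $1/N=o(1)$.

We write $\PP$, $\EE$ and $\Var$ for the law of the outcomes in the state $\omega$, so that $\EE F=\omega(\widehat F)$. The variance of a hermitian operator is denoted by $\Var_\omega$. The map $F\mapsto\widehat F$ is positive and unital. Hence $\|\widehat F\|\le\|F\|_\infty$, and $\widehat F^2\le\widehat{F^2}$ for real $F$. It is multiplicative on functions of disjoint sets of sites.

Let $\delta_x(F)$ be the largest change of $F(z)$ when only $z_x$ is changed.

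\begin{lemma}
\label{lem:hat}
For any even operator $h$ supported in $Y$, and any bounded $F(z)$ and $G(z)$,
\begin{equation}
\label{hat}
\|[h,\widehat F]\|\le2\|h\|\sum_{x\in Y}\delta_x(F),\qquad
\|\widehat{FG}-\widehat F\widehat G\|\le\|\delta(F)\|_2\|\delta(G)\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Freezing the variables $z_x$, $x\in Y$, changes $F$ by at most $\sum_{x\in Y}\delta_x(F)$. The resulting operator commutes with $h$. This gives the first bound.

The second is an operator form of the Efron-Stein inequality. Even on-site operators act on the factors of a tensor product. Dilate the measurement at $x$ by an isometry $W_x$, and put $W=\bigotimes_xW_x$ and $P_x=W_xW_x^\dagger$. Then $\widehat F=W^\dagger FW$, and
$$
\widehat{FG}-\widehat F\widehat G=W^\dagger F(1-WW^\dagger)GW,\qquad 1-WW^\dagger\le\sum_x(1-P_x).
$$
Let $G^x$ be $G$ with $z_x$ frozen. Since $(1-P_x)G^xW=0$, we have $\|(1-P_x)GW\|\le\delta_x(G)$. The same holds for $\overline F$, and the Schwarz inequality finishes the proof.
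\end{proof}

Put $M_r(\theta):=\widehat{k(\zeta_r,\theta)}$, so that $0\le M_r(\theta)\le K$. For a function $F$ of the angles in $X$,
\begin{equation}
\label{FM}
\widehat F=\int F(\theta)\prod_{r\in X}M_r(\theta_r)\frac{d\theta_r}{2\pi}.
\end{equation}
This is also the operator of the function $\EE[F\,|\,z]$, which depends only on $(\zeta_r)_{r\in X}$. That function has Lipschitz constant at most $K\|F\|_\infty$ in each variable.

We will see in Lemma~\ref{lem:GD} that
\begin{equation}
\label{ubound}
\|u_X\|_\infty\le\lambda(Ke^{-a})^{|X|}.
\end{equation}
This gives the last claim of Theorem~\ref{thm:LRO}. Write $H=\sum_ZH_Z$, where $Z$ runs over connected sets of blocks. Here $H_Z$ contains $\widehat{u_Z}$, the BCS term if $|Z|=1$, and those $h_Y$ for which $Z$ is the smallest box of blocks covering $Y$. Since $\ell\ge\varrho$ for large $\lambda$, such a box has at most $2^d$ blocks. Put
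$$
w_Z:=(2K^2e^{-a})^{|Z|}+{\bf 1}[|Z|\le2^d],\qquad\mbox{so that}\qquad\sum_{Z\ni r}|Z|\,w_Z\le C .
$$

\begin{lemma}
\label{lem:comm}
Let $F$ be a function of $(\zeta_r)_{r\in X}$ with Lipschitz constant $\kappa$ in each variable. Then $[H_Z,\widehat F]=0$ if $Z\cap X=\emptyset$, and in general $\|[H_Z,\widehat F]\|\le C\kappa|X|w_Z$. The same bound holds for each of the three parts of $H_Z$.
\end{lemma}

\begin{proof}
We have $\delta_x(F)\le4\kappa/N$. By the first bound in (\ref{hat}), the terms $h_Y$ contribute at most $2^{d+3}J\kappa$. The same bound gives $\|[\phi_r,\widehat F]\|\le8\kappa/N$, so the BCS term contributes at most $16g\kappa$. The second bound in (\ref{hat}) gives
$$
\|[\widehat{u_Z},\widehat F]\|\le32K\kappa\sqrt{|Z||X|}\,\|u_Z\|_\infty/N .
$$
Now use (\ref{ubound}) and $\lambda/N\le C$.
\end{proof}

\section{Gaussian domination}

In this section we use the minimality of $u$. For a deformation $V=(V_X)$, write $\widehat V=\sum_X\widehat{V_X}$ and $\|V\|_*^2=\sum_X\|V_X\|_2^2/\lambda_X$.

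\begin{lemma}
\label{lem:GD}
The bound (\ref{ubound}) holds, and every deformation $V$ satisfies
\begin{equation}
\label{GD}
E_\beta(H)-E_\beta(H-\widehat V)\le\omega(\widehat V)+\tfrac12\|V\|_*^2 .
\end{equation}
\end{lemma}

\begin{proof}
The variational principle and the inequality $\mathcal{E}(u-V)\ge\mathcal{E}(u)$ give
$$
\omega(\widehat V)\le E_\beta(H)-E_\beta(H-\widehat V)\le-\langle u,V\rangle_*+\tfrac12\|V\|_*^2 .
$$
Replacing $V$ by $\pm\epsilon V$ and letting $\epsilon\searrow0$, we get $\omega(\widehat V)=-\langle u,V\rangle_*$. This proves (\ref{GD}). It also shows that $-u_X/\lambda_X$ is the joint density of the angles in $X$, averaged over rotations. That density is at most $K^{|X|}$.
\end{proof}

The next lemma converts (\ref{GD}) into bounds on equal-time fluctuations. It is proved in Appendix~\ref{app:tilt}. For hermitian $A$, put
$$
\Delta(A):=\sup_{0\le s\le1}\bigl\|\tfrac12(e^{sA}He^{-sA}+e^{-sA}He^{sA})-H\bigr\| .
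$$

\begin{lemma}
\label{lem:tilt}
For every finite $\tau\in(0,\beta]$,
\begin{equation}
\label{tilt}
\log\omega(e^A)\le\tau\bigl[E_\beta(H)-E_\beta(H-A/\tau)\bigr]+\tau\Delta(A).
\end{equation}
\end{lemma}

Combining the two lemmas, we obtain
\begin{equation}
\label{exp}
\log\omega(e^{\widehat V})\le\omega(\widehat V)+\frac{\|V\|_*^2}{2\tau}+\tau\Delta(\widehat V).
\end{equation}
Replace $V$ by $\epsilon V$ and compare the terms of order $\epsilon^2$. This gives a bound of the Falk-Bruch type (compare \cite{DLS}):
\begin{equation}
\label{var}
\Var_\omega(\widehat V)\le\frac{\|V\|_*^2}{\tau}+\tau\bigl\|[\widehat V,[\widehat V,H]]\bigr\| .
\end{equation}
From now until Sec.~\ref{Sec:NG} we take $\tau=\lambda^{-1/2}$, which is at most $\beta_0$ for large $\lambda$.

\begin{lemma}
\label{lem:sum}
Let $F_i$ be bounded real neutral functions of the angles in connected sets $X_i$ with $2\le|X_i|\le n$. Suppose that each block lies in at most $\nu$ of the sets $X_i$. Then
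\begin{eqnarray}
\Var_\omega\Bigl(\sum_i\widehat{F_i}\Bigr)&\le&\nu\lambda^{-1/2}(e^{an}+Cn^3)\sum_i\|F_i\|_\infty^2,\label{sum1}\\
\Var\Bigl(\sum_iF_i\Bigr)&\le&\Var_\omega\Bigl(\sum_i\widehat{F_i}\Bigr)+2\nu n\sum_i\EE F_i^2 .\label{sum2}
\end{eqnarray}
\end{lemma}

\begin{proof}
Put $V_X=\sum_{i:X_i=X}F_i$. Then $\|V\|_*^2\le\nu\lambda^{-1}e^{an}\sum_i\|F_i\|_\infty^2$. The double commutator $[\widehat{F_i},[\widehat{F_j},H_Z]]$ vanishes unless $Z$ meets $X_j$ and $X_i$ meets $X_j\cup Z$. By Lemma~\ref{lem:comm}, its norm is at most $Cnw_Z(\|F_i\|_\infty^2+\|F_j\|_\infty^2)$. If we fix either $i$ or $j$, the sum of $w_Z$ over the other two indices is at most $C\nu n^2$. Thus (\ref{sum1}) follows from (\ref{var}).

The two variances in (\ref{sum2}) differ by $\sum_{i,j}[\EE F_iF_j-\omega(\widehat{F_i}\widehat{F_j})]$. Only overlapping pairs contribute, and each term is at most $\EE F_i^2+\EE F_j^2$ in absolute value.
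\end{proof}

\section{Local order and a Peierls estimate}

\begin{lemma}
\label{lem:amp}
For every block, $\omega(\phi_r^\dagger\phi_r)\ge3m^2$ and $\PP(|\zeta_r|<m)=o(1)$.
\end{lemma}

\begin{proof}
Put $Q=\phi_r^\dagger\phi_r$. Consider the terms of $H$ that meet $B_r$, other than $H_r$ and the BCS term. For large $\lambda$, their total norm is at most $2d\varrho J\ell^{d-1}+\lambda\le gm^2N/2$. Removing them decouples the block. Hence (\ref{MF}) gives $E_\beta(H+gNQ)-E_\beta(H)\ge3gm^2N$. By concavity,
$$
E_\beta(H+sQ)-E_\beta(H)\ge3m^2s\qquad\mbox{for }0\le s\le gN .
$$
The left-hand side is at most $s\,\omega(Q)$, which proves the first claim.

Fix $t>0$. Lemma~\ref{lem:comm} gives $\|[Q,H]\|\le C$, so $\Delta(-tQ)\le C_t$. Also $t/\tau\le gN$ for large $\lambda$. Therefore (\ref{tilt}) yields $\omega(e^{-tQ})\le\exp(-3m^2t+C_t\tau)$.

By (\ref{hat}) and induction on $n$, we have $\|\widehat{|\zeta_r|^{2n}}-Q^n\|\le C^n/N$. Summing the exponential series, we find
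$$
\PP(|\zeta_r|<m)\le e^{tm^2}\,\EE e^{-t|\zeta_r|^2}\le e^{-2m^2t+C_t\tau}+C_t/N .
$$
Let first $\lambda\to\infty$, and then $t\to\infty$.
\end{proof}

For an edge $e=(r,r')$ of $\LL$, with $r'-r$ a positive unit vector, let $\alpha_e$ be the argument of $\EE e^{i(\theta_{r'}-\theta_r)}$. Define $\Theta_e\in(-\pi,\pi]$ by
\begin{equation}
\Theta_e\equiv\theta_{r'}-\theta_r-\alpha_e\pmod{2\pi}.
\end{equation}
We call $e$ {\it bad} if $|\Theta_e|>3\sigma$.

\begin{lemma}
\label{lem:edge}
We have $\eta:=\max_e\PP(e\mbox{ is bad})=o(1)$.
\end{lemma}

\begin{proof}
Let $y=\EE[e^{i(\theta_{r'}-\theta_r)}\,|\,z]$. By (\ref{sum1}), the real and imaginary parts of $\widehat y$ have variance $o(1)$ in $\omega$. Since $y$ is a Lipschitz function of $\zeta_r$ and $\zeta_{r'}$, the bound (\ref{hat}) then gives $\EE|y-\EE y|^2=o(1)$.

By Lemma~\ref{lem:amp}, both $|\zeta_r|$ and $|\zeta_{r'}|$ are at least $m$ with probability $1-o(1)$. On this event, $|y|\ge\cos^2\sigma$ and $\arg y=\arg\zeta_{r'}-\arg\zeta_r$. So, with probability $1-o(1)$, this argument is within $\sigma$ of $\alpha_e$. Passing from $\arg\zeta$ to $\theta$ adds at most $2\sigma$.
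\end{proof}

\begin{lemma}
\label{lem:Peierls}
There is a number $p=o(1)$ such that every set $S$ of edges satisfies
$$
\PP(\mbox{all edges of $S$ are bad})\le p^{|S|}.
$$
\end{lemma}

\begin{proof}
Every $S$ contains at least $|S|/4d$ mutually disjoint edges, so we may assume that its edges are disjoint. Let $G_e$ be the indicator that $e$ is bad. Fix $t>0$ and put $A=t\sum_{e\in S}\widehat{G_e}$. The summands commute.

We claim that $\Delta(A)\le C_t|S|$ for large $\lambda$. It suffices to bound $\|e^{sA}H_Ze^{-sA}-H_Z\|$ by $C_t|Z|w_Z$ for $|s|\le1$, since this difference vanishes unless $Z$ meets an edge of $S$. The electronic and BCS parts of $H_Z$ meet at most $2^d$ edges of $S$, and Lemma~\ref{lem:comm} gives the bound for them.

For $\widehat{u_Z}$ we use (\ref{FM}) and group the factors $M_r(\theta_r)$ according to the edges of $S$. By (\ref{hat}), the commutator of a group with the corresponding $\widehat{G_e}$ has norm at most $C/N$. Conjugation by $e^{sA}$ therefore changes the group by at most $C_t/N$, which is less than $1$ for large $\lambda$. Telescoping the product, we see that $\widehat{u_Z}$ changes by at most
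$$
\|u_Z\|_\infty\,|Z|\,(2K)^{|Z|}\,C_t/N\le C_t|Z|w_Z .
$$
This proves the claim.

Now $x\le t^{-1}e^{tx}$ for all real $x$. Hence (\ref{exp}) gives
$$
\EE\prod_{e\in S}G_e=\omega\Bigl(\prod_{e\in S}\widehat{G_e}\Bigr)\le t^{-|S|}\omega(e^A)
\le\Bigl[t^{-1}\exp\Bigl(t\eta+\frac{t^2e^{2a}}{2\sqrt\lambda}+\frac{C_t}{\sqrt\lambda}\Bigr)\Bigr]^{|S|}.
$$
For large $\lambda$ the bracket is at most $2/t$, and $t$ is arbitrary.
\end{proof}

\section{Long-range order}
\label{Sec:LRO}

We now remove the vortices and prove Theorem~\ref{thm:LRO}. Regard $\LL$ as a cubical complex with coboundary operator $\partial$. Then $\Theta$ is a random 1-cochain, and $\partial\Theta\equiv-\partial\alpha$ modulo $2\pi$. Let $b$ be the representative of $-\partial\alpha$ with values in $(-\pi,\pi]$. Define the vorticity by
$$
v:=(\partial\Theta-b)/2\pi .
$$
It is integer valued, with $|v|\le2$. Since $12\sigma<\pi$, it vanishes on every plaquette that has no bad edge. The cochain $\partial v=-\partial b/2\pi$ is not random. With positive probability a given 3-cell has no bad edge, and hence $\partial v=0$.

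Call two plaquettes adjacent if they lie in a common 3-cell. The restriction $v_{\mathcal{C}}$ of $v$ to a connected component $\mathcal{C}$ of its support is again closed. The following lemma, proved in Appendix~\ref{app:fill}, uses $d\ge3$.

\begin{lemma}
\label{lem:fill}
Let $\mathcal{C}$ be a connected set of $n$ plaquettes. There is a box $Q_{\mathcal{C}}\supset\mathcal{C}$ with sides at most $n+3$ that has the following property. Every closed integer 2-cochain $v_{\mathcal{C}}$ supported in $\mathcal{C}$, with $|v_{\mathcal{C}}|\le2$, equals $\partial s_{\mathcal{C}}$ for an integer 1-cochain $s_{\mathcal{C}}$ supported in $Q_{\mathcal{C}}$, with $|s_{\mathcal{C}}|\le C_dn^{d+1}$.
\end{lemma}

We fix one choice of $s_{\mathcal{C}}$ for each $v_{\mathcal{C}}$, and we put $s_{\mathcal{C}}=0$ when $\mathcal{C}$ is not a component. Define
\begin{equation}
\tilde\Theta:=\Theta-2\pi\sum_{n\ge1}S_n,\qquad S_n:=\sum_{|\mathcal{C}|=n}s_{\mathcal{C}} .
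\end{equation}
Then $\partial\tilde\Theta=b$ is not random, so $\tilde\Theta-\EE\tilde\Theta$ is closed. It therefore equals $\partial\tilde\theta$ for a unique real random function $\tilde\theta$ on $\LL$ with $\sum_r\tilde\theta_r=0$. Modulo $2\pi$, the increments of $\theta-\tilde\theta$ are $\alpha+\EE\tilde\Theta$, which is not random. Consequently, there are real numbers $c_r$ such that
\begin{equation}
\label{lift}
\theta_{r'}-\theta_r\equiv c_{r'}-c_r+\tilde\theta_{r'}-\tilde\theta_r\pmod{2\pi}.
\end{equation}

\begin{lemma}
\label{lem:phase}
For large $\lambda$, we have $\EE\tilde\theta_r^2\le C_d\sigma^2$ for all $r$.
\end{lemma}

\begin{proof}
Let $f$ be a real function on the edges. Apply Lemma~\ref{lem:sum} to the functions $f_e\Theta_e$, with $n=2$ and $\nu=2d$. Since $\EE\Theta_e^2\le9\sigma^2+\pi^2\eta$, we get, for large $\lambda$,
\begin{equation}
\label{spinwave}
\Var\langle f,\Theta\rangle\le100\,d\,\sigma^2\|f\|_2^2 .
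\end{equation}

Next consider $F_{\mathcal{C}}:=\langle f,s_{\mathcal{C}}\rangle$ with $|\mathcal{C}|=n$. It is a neutral function of the angles at the vertices of the 3-cells that contain a plaquette of $\mathcal{C}$. These vertices form a connected set of size at most $C_dn$. A given block is such a vertex for at most $C_d^{\,n}$ sets $\mathcal{C}$, and a given edge lies in at most $C_d^{\,n}$ boxes $Q_{\mathcal{C}}$. Lemma~\ref{lem:fill} therefore gives
$$
\sum_{|\mathcal{C}|=n}\|F_{\mathcal{C}}\|_\infty\le C^n\|f\|_1,\qquad
\sum_{|\mathcal{C}|=n}\|F_{\mathcal{C}}\|_\infty^2\le C^n\|f\|_2^2 .
$$
By the second bound and Lemma~\ref{lem:sum}, the standard deviation of $\langle f,S_n\rangle$ is at most $C^n\|f\|_2$.

If $\mathcal{C}$ is a component, each of its plaquettes has a bad edge. There are $4^n$ ways to select these edges, and each selection contains at least $n/2d$ distinct edges. By Lemma~\ref{lem:Peierls}, this event has probability at most $q^n$, where $q=4p^{1/2d}=o(1)$. So the same standard deviation is also at most $C^nq^{n/2}\|f\|_1$. A geometric mean of the two estimates gives
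\begin{equation}
\label{vortex}
\sum_{n\ge1}\bigl(\Var\langle f,S_n\rangle\bigr)^{1/2}\le\sum_{n\ge1}(Cq^{1/8})^n\,\|f\|_2^{3/4}\|f\|_1^{1/4}
=o(1)\,\|f\|_2^{3/4}\|f\|_1^{1/4}.
\end{equation}

Choose nested cubes $\{r\}=\Omega_0\subset\Omega_1\subset\cdots\subset\LL$, where $\Omega_j$ has side $\min\{2^j,2L\}$ and the last cube is $\LL$. Join a uniform point of $\Omega_j$ to an independent uniform point of $\Omega_{j-1}$ by changing the coordinates in order. Let $f_j$ be the mean signed number of passages through each edge. Then $\langle f_j,\partial\tilde\theta\rangle$ is the average of $\tilde\theta$ over $\Omega_{j-1}$ minus its average over $\Omega_j$. Hence
$$
\tilde\theta_r=\sum_{j\ge1}\langle f_j,\tilde\Theta-\EE\tilde\Theta\rangle .
$$
The path has length at most $d2^j$, and passing through a given edge fixes $d-1$ of the random coordinates. Thus $\|f_j\|_1\le d2^j$ and $\|f_j\|_\infty\le2^{-(j-1)(d-1)}$. Since $d\ge3$, it follows that $\|f_j\|_2\le C_d2^{-j/2}$. By (\ref{spinwave}) and (\ref{vortex}),
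$$
(\EE\tilde\theta_r^2)^{1/2}\le\sum_{j\ge1}\bigl[C_d\sigma2^{-j/2}+o(1)\,2^{-j/8}\bigr].
$$
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LRO}]
We fix $\sigma\le\pi/13$ so that $32C_d\sigma^2\le m^2/40$, with the constant $C_d$ of Lemma~\ref{lem:phase}. For $r=r'$, the bound (\ref{LRO}) follows from Lemma~\ref{lem:amp}. For $r\ne r'$, we have $\omega(\phi_r^\dagger\phi_{r'})=\EE\,\overline{\zeta_r}\zeta_{r'}$.

Consider the event that $|\zeta_r|,|\zeta_{r'}|\ge m$ and $|\tilde\theta_r|,|\tilde\theta_{r'}|\le1/4$. By Lemmas~\ref{lem:amp} and \ref{lem:phase}, its complement has probability at most $m^2/20$ for large $\lambda$. On the event, (\ref{lift}) shows that the argument of $e^{i(c_r-c_{r'})}\overline{\zeta_r}\zeta_{r'}$ is at most $1/2+2\sigma<\pi/3$ in absolute value. Its real part is then at least $m^2/2$. Off the event, the real part is at least $-4$. The mean is therefore at least $m^2/2-(9/2)(m^2/20)\ge m^2/4$.
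\end{proof}

\section{Nambu-Goldstone modes}
\label{Sec:NG}

We prove Theorem~\ref{thm:NG}. Constants in this section may depend on $\ell$, $\lambda$ and $\nu_0$, but not on $R$ or $L$.

\subsection{The symmetry-breaking ground state}

Let $\omega_\infty$ be the limit of the gauge-invariant ground states. Average $e^{-ic_r}\phi_r$ over growing cubes. In the representation of $\omega_\infty$, these averages have a weak limit point $\Phi$, which is central and has norm at most one. Put
$$
\omega_0(\cdots):=\omega_\infty\bigl((1+\Re\Phi)\cdots\bigr).
$$
By gauge invariance, $\omega_0$ agrees with $\omega_\infty$ on number-conserving operators. In particular it is a state. It is a ground state, because $\omega_0\le2\omega_\infty$ and the ground states form a face of the state space \cite[Theorem~5.3.37]{BR}. Finally, (\ref{LRO}) gives
$$
\Re\omega_0(e^{-ic_r}\phi_r)=\tfrac12\Re\omega_\infty(\Phi^\dagger e^{-ic_r}\phi_r)\ge m^2/8 .
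$$

\subsection{A gapless excitation}

We work first in a large finite volume. Let $\Omega$ be a fixed cube of $R^d$ blocks, and let $\Omega'$ be its translate by $2R$ along the first axis. Put
$$
\Phi_\Omega:=R^{-d}\sum_{r\in\Omega}e^{-ic_r}T_r,\qquad
\mathcal{A}_R:=i(\Phi_\Omega^\dagger\Phi_{\Omega'}-\Phi_{\Omega'}^\dagger\Phi_\Omega),\qquad
\mathcal{G}_R:=\frac12\sum_r\psi_r\mathcal{N}_r .
$$
Here $\mathcal{N}_r$ is the particle number in $B_r$, and $\psi_r=(1-{\rm dist}(r,\Omega)/R)_+$. Since $[\mathcal{G}_R,T_r]=-\psi_rT_r$, the relation (\ref{lift}) and Lemma~\ref{lem:phase} give
\begin{equation}
\label{commut}
|\omega([\mathcal{G}_R,\mathcal{A}_R])|=2R^{-2d}\sum_{r\in\Omega,\,r'\in\Omega'}\EE\cos(\tilde\theta_r-\tilde\theta_{r'})\ge1 .
\end{equation}

Each $H_Z$ conserves the particle number. In the double commutator with $\mathcal{G}_R$ we may therefore subtract a constant from $\psi$ on $Z$, which leaves $|\psi|\le|Z|/R$. This gives the first of the bounds
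\begin{equation}
\label{fsum}
\|[\mathcal{G}_R,[\mathcal{G}_R,H]]\|\le CR^{d-2},\qquad\|[\mathcal{A}_R,[\mathcal{A}_R,H]]\|\le CR^{-d}.
\end{equation}
The second is Lemma~\ref{lem:double}, with the blocks as sites.

Represent $\omega$ by a vector $\xi$. Put $\mathcal{H}=H-E_\infty(H)$ and $\mathcal{A}=\mathcal{A}_R-\omega(\mathcal{A}_R)$. Let $\mu_R$ be the spectral measure of $\mathcal{H}$ in the vector $\mathcal{A}\xi$.

The operator $\mathcal{A}_R$ has the form $\widehat{V_X}$, where $X$ is the smallest box containing $\Omega\cup\Omega'$ and $|V_X|\le2$. So (\ref{GD}) gives $\mathcal{H}-s\mathcal{A}\ge-2s^2/\lambda_X$ for all real $s$. Test this inequality with $\xi+(s/\epsilon){\bf 1}[\mathcal{H}\le\epsilon]\mathcal{A}\xi$. The terms of order $s^2$ yield
$$
\mu_R([0,\epsilon])\le2\epsilon/\lambda_X .
$$
By (\ref{commut}), $|\langle\mathcal{G}_R\xi,\mathcal{A}\xi\rangle|\ge1/2$. Split this inner product at the energies $\epsilon$ and $E$, and use the Schwarz inequality on each part. For the part above $E$, use (\ref{fsum}). We obtain
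$$
\frac12\le\|\mathcal{G}_R\|\sqrt{2\epsilon/\lambda_X}+\|\mathcal{G}_R\|\sqrt{\mu_R([\epsilon,E])}+\frac{C}{ER}.
$$
Take $E=8C/R$, and take $\epsilon=\epsilon(R)>0$ so small that the first term is at most $1/8$. Then $\mu_R([\epsilon,E])\ge1/(16\|\mathcal{G}_R\|^2)$, uniformly in $L$.

The spectral measures converge weakly as $L\to\infty$, and the interval is closed. So the same bound holds for $\omega_\infty$. It also holds for $\omega_0$, since $\mathcal{A}_R$ conserves the particle number. Finally, average the time evolution of $\mathcal{A}_R$ against a function whose Fourier transform is smooth, is supported in $(0,2E)$, and equals one on $[\epsilon,E]$. This gives the required quasi-local operator, with $v_0=16C$. \qed

\section{Two-body couplings}

We prove Theorem~\ref{thm:2body}. In this section the constants $C$ depend only on $d,s,J,\varrho$.

The proof of Lemma~\ref{lem:GD} applies to (\ref{twobody}), with $\widehat V=\sum_{x,y}V_{xy}\Gamma_x^\dagger\Gamma_y$ and $\|V\|_*^2=\sum_{x,y}|V_{xy}|^2/\lambda_{xy}$. It gives $u_{xy}=-\lambda_{xy}\overline{\gamma_{xy}}$, so the local norm of $H(u)$ is bounded. It also gives (\ref{var}) for every $\tau>0$. For a cube $Q$, let $\gamma_Q$ be the restriction of $\gamma$ to $Q$, and put $\mu(Q):=\|\gamma_Q\|/|Q|$.

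First we treat the cubes $B$ of side $\ell$. The minimum of $\mathcal{E}$ is the minimum over all states of
$$
\omega(H_{\rm el}+H')-\frac12\sum_{x,y}\lambda_{xy}|\omega(\Gamma_x^\dagger\Gamma_y)|^2 ,
$$
and the equilibrium state attains it. Use the restriction of $\omega'$ as a trial state. Its energy for $H_{\rm el}$ exceeds the minimum by at most $C|\Lambda|/\ell$. Also, $\sum_{x,y\in B}|\omega'(\Gamma_x^\dagger\Gamma_y)|^2\ge N^2\mu^4$ in each block. For small $c$ and large $\ell$ we conclude that
$$
\sum_{x,y}\lambda_{xy}|\gamma_{xy}|^2\ge c_1\varepsilon\mu^4|\Lambda|,\qquad c_1=c_1(d,s)>0 .
$$
On the other hand, the positivity of $\gamma$ gives
$$
\sum_{x\in B,\,y\in B'}|\gamma_{xy}|^2\le\|\gamma_B\|\,{\rm Tr}\,\gamma_{B'}\le N^2\mu(B).
$$
Since $s>d$, the average of $\mu(B)$ over the blocks is at least $c_2\mu^4$, with $c_2=c_2(d,s)>0$.

Now let $Q$ be a dyadic cube of side $R\ge2\ell$, with subcubes $Q_1,\ldots,Q_{2^d}$. Choose $\Phi_i=|Q_i|^{-1/2}\sum_{x\in Q_i}f_x\Gamma_x$, with $\sum_{x\in Q_i}|f_x|^2=1$, so that $\omega(\Phi_i^\dagger\Phi_i)=\mu(Q_i)$. The positive matrix $M_{ij}:=\omega(\Phi_i^\dagger\Phi_j)$ satisfies $\|M\|\le2^d\mu(Q)$.

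The real and imaginary parts of $\Phi_i^\dagger\Phi_j$ have the form $\widehat V$, with
$$
\|V\|_*^2\le C\varepsilon^{-1}\ell^dR^{-2d}(R/\ell)^s .
$$
By Lemma~\ref{lem:double}, their double commutators with $H(u)$ are at most $CR^{-d}$. Optimizing $\tau$ in (\ref{var}), we find that their variances are at most
$$
\delta_R:=C\varepsilon^{-1/2}\ell^{-d}(R/\ell)^{(s-3d)/2}.
$$
The $\Phi_i$ and their adjoints commute up to $CR^{-d}\le C\delta_R$. Hence
$$
|M_{ij}|^2\ge\omega(\Phi_i^\dagger\Phi_i\Phi_j^\dagger\Phi_j)-C\delta_R\ge M_{ii}M_{jj}-C\delta_R .
$$
Thus $\|M\|\,{\rm Tr}\,M\ge{\rm Tr}\,M^2\ge({\rm Tr}\,M)^2-C\delta_R$, and so
$$
\mu(Q)\ge2^{-d}\sum_i\mu(Q_i)-C\sqrt{\delta_R}.
$$
Since $s<3d$, the errors are summable over the dyadic scales. Therefore
$$
\mu(\Lambda)\ge c_2\mu^4-C\varepsilon^{-1/4}\ell^{-d/2},
$$
which proves the theorem for large $\ell$. \qed

\appendix

\section{Proof of Lemma~\ref{lem:tilt}}
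\label{app:tilt}

Let $\|\cdot\|_p$ be the Schatten norm with $p=\beta/\tau\in[1,\infty]$. For hermitian $H'$ we have $\|e^{-\tau H'}\|_p=e^{-\tau E_\beta(H')}$. H\"older's inequality gives
$$
\omega(e^A)\le e^{\tau E_\beta(H)}\|e^Ae^{-\tau H}\|_p .
$$
For $\beta=\infty$ this follows directly from $\omega(e^Ae^{-\tau H})=e^{-\tau E_\infty(H)}\omega(e^A)$.

The matrix $W(s)=e^{sA}e^{-s\tau H}$ solves $W'(s)=(A-\tau e^{sA}He^{-sA})W(s)$. Write this generator as $X(s)+iY(s)$, with $X(s)$ and $Y(s)$ hermitian. Then
$$
X(s)\le A-\tau H+\tau\Delta(A).
$$
The matrix $W(1)$ is the limit of the ordered products of the factors $e^{X(j/n)/n}e^{iY(j/n)/n}$, $j=1,\ldots,n$. By H\"older's inequality and unitary invariance, such a product has $p$-norm at most
$$
\prod_{j=1}^n\|e^{X(j/n)}\|_p^{1/n}\le\exp\bigl[\tau\Delta(A)-\tau E_\beta(H-A/\tau)\bigr].
$$
This proves (\ref{tilt}). \qed

\section{Proof of Lemma~\ref{lem:fill}}
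\label{app:fill}

The smallest box containing $\mathcal{C}$ has sides at most $n+1$. Enlarge it by one unit in every direction, within $\LL$, and call the result $Q_{\mathcal{C}}$. If it spans $\LL$ in some direction, then $2L\le n+3$, and we take $Q_{\mathcal{C}}=\LL$ instead.

Let $\Sigma$ be the union of those faces of $Q_{\mathcal{C}}$ that do not lie in the boundary of $\LL$. Then $v_{\mathcal{C}}$ vanishes on $\Sigma$. Unless $Q_{\mathcal{C}}=\LL$, the set $\Sigma$ contains at least one face in each direction. If it contains all the faces, it is a sphere of dimension $d-1\ge2$. If it contains only one face in some direction, it retracts onto that face. So $\Sigma$ is either empty, or connected and simply connected.

Join a corner of $Q_{\mathcal{C}}$ to each of its vertices by changing the coordinates in order. For an edge, let $s^0$ be the flux of $v_{\mathcal{C}}$ through the strip between the paths to its two ends. Since $v_{\mathcal{C}}$ is closed, $\partial s^0=v_{\mathcal{C}}$ on $Q_{\mathcal{C}}$. Also $|s^0|\le2n$.

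On $\Sigma$ the cochain $s^0$ is closed. Hence $s^0=\partial\varphi$ there, for an integer function $\varphi$ with $|\varphi|\le2n|Q_{\mathcal{C}}|$. Extend $\varphi$ by zero to $Q_{\mathcal{C}}$. Put $s_{\mathcal{C}}=s^0-\partial\varphi$ on $Q_{\mathcal{C}}$, and $s_{\mathcal{C}}=0$ elsewhere. A plaquette that is not contained in $Q_{\mathcal{C}}$ meets it only in $\Sigma$, where $s_{\mathcal{C}}$ vanishes. Thus $\partial s_{\mathcal{C}}=v_{\mathcal{C}}$ on all of $\LL$. \qed

\section{A double commutator}

\begin{lemma}
\label{lem:double}
Let $\Phi_i=\sum_xf_{i,x}O_{i,x}$ for $i=1,2$, where the $O_{i,x}$ are even on-site operators of norm at most one. Assume that $\|f_i\|_1\le1$ and $\|f_i\|_2^2\le\delta$. Let $H=\sum_Yh_Y$ have even terms with $\sum_{Y\ni x}|Y|\,\|h_Y\|\le J'$ for all $x$. If $A$ is the real or the imaginary part of $\Phi_1^\dagger\Phi_2$, then $\|[A,[A,H]]\|\le C_0J'\delta$, with an absolute constant $C_0$.
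\end{lemma}

\begin{proof}
Put $t_Y=\sum_{x\in Y}(|f_{1,x}|+|f_{2,x}|)$. The operators $\Phi_i$ and $\Phi_i^\dagger$ have norm at most one, and they commute with each other up to $2\delta$. Their single and double commutators with $h_Y$ have norms at most $2t_Y\|h_Y\|$ and $4t_Y^2\|h_Y\|$. By the Leibniz rule, $\|[A,[A,h_Y]]\|$ is at most an absolute constant times $(t_Y^2+\delta t_Y)\|h_Y\|$. Finally, $\sum_Yt_Y^2\|h_Y\|\le4J'\delta$ and $\sum_Yt_Y\|h_Y\|\le2J'$.
\end{proof}

\section{Proof of Corollary~\ref{coro:stable}}

The variational principle for lattice fermions \cite{AM} gives $E_\beta(H_r)=N\min f_\beta+o(N)$ as $\ell\to\infty$. Use the restriction of $\omega'$ to $B_r$ as a trial state. Since $\omega'(\phi_r^\dagger\phi_r)\ge|\omega'(\Gamma_0)|^2$, we get
$$
E_\beta(H_r-gN\phi_r^\dagger\phi_r)\le N\bigl[f_\beta(\omega')-g|\omega'(\Gamma_0)|^2\bigr]+o(N).
$$
So the left-hand side of (\ref{MF}) is at least $7gm^2N$ for large $\ell$. Adding $H'$ changes each of its two terms by at most $gm^2N$. The entropy of a block is at most $N\nu_0\log2$, so the allowed change of temperature changes each term by at most $gm^2N/4$. Hence (\ref{MF}) still holds. \qed

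\end{document}
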